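\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ol}{\overline}

\title{Twisted operators and functions on paths}
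\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twist the adjacency operator of a covering graph by a representation of its
fundamental group. By a theorem of Cimasoni and Kassel, the result is conjugate
to the adjacency operator of the base graph twisted by the induced
representation. We give a short proof of this theorem by showing that both are
one and the same operator, acting on equivariant functions of paths. Sorting the
paths by their endpoint in the covering graph gives the first description, and
sorting them by their endpoint in the base gives the second. The only property
of coverings that we use is the lifting of paths, and the degree need not be
finite.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of the main
theorem of Cimasoni and Kassel~\cite[Theorem~3.6]{CK}. These authors derive from
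it divisibility properties for spanning trees and forests, factorisation
formulas for dimers, and the Artin formalism for~$L$-series of graphs.

\medskip

Here is an informal account; the exact statement is Theorem~\ref{thm:main}.
A representation~$\sigma$ of the fundamental group of a graph~$\Gamma$ with
edge-weights~$x_e$ determines, up to conjugacy, a \emph{twisted adjacency
operator}~$\A_\Gamma^\sigma$. If~$\tG$ is a connected covering graph
of~$\Gamma$, then~$H=\pi_1(\tG)$ is a subgroup of~$G=\pi_1(\Gamma)$, and a
representation~$\rho$ of~$H$ induces a representation~$\rho^\#$ of~$G$. The
theorem says that~$\A_{\tG}^\rho$ is conjugate to~$\A_\Gamma^{\rho^\#}$.

Our proof consists in writing down an operator which is visibly both of them.
A path leaving the base vertex of~$\tG$ is the same thing as a path leaving the
base vertex of~$\Gamma$. Consider the functions~$f$ on homotopy classes of such
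paths with~$f(h\gamma)=\rho_h f(\gamma)$ for~$h\in H$, and set
\[
(\B f)(\gamma)=\sum_e x_e\,f(\gamma e)\,,
\]
the sum being over the edges that prolong~$\gamma$. Now sort the paths by their
endpoint in either of the two graphs. This presents~$\B$ as a twisted adjacency
operator on that graph, and the monodromy is right translation of the
equivariant functions on its fundamental group. Upstairs, this is~$\rho$.
Downstairs, it is the usual construction of~$\rho^\#$.

\medskip

For determinants, on finite graphs and with representations of finite Galois
groups, the theorem goes back at least to Stark and
Terras~\cite[Theorem~8]{ST}; see also~\cite{MS}. For the operators themselves, we
know of two short arguments.

The first is the one published in~\cite{CK}, a simplification for which the
authors credit T.~L\'evy. A connection representing~$\rho$ is obtained from a
spanning tree of~$\tG$. It is pushed forward to~$\Gamma$, by matching the lifts
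of each edge with the fibres over its ends, and a computation shows that the two
operators agree. One must then identify the monodromy of the new connection.
This is done by letting~$G$ act on a fibre of the covering, using the
transitivity of this action and its isotropy group, and verifying the axioms of
an induced representation.

The second rests on Frobenius reciprocity. It is written out for finite symmetry
groups by Parzanchevski and Band~\cite[Section~3]{PB} and by Band, Berkolaiko,
Joyner and Liu~\cite[Section~2.3]{BBJL}, and it is applied to graph coverings
in~\cite{Miz}. Its ancestors concern Laplacians on Riemannian
coverings~\cite{RS,VZ,Sun}. In our setting, it has three steps: describe each
twisted operator by equivariant functions on the universal cover, set up the
reciprocity isomorphism between the~$H$-equivariant functions and
the~$G$-equivariant ones, and check that it commutes with the operators.

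This second argument is the closest to ours, which keeps only its first step.
That step costs no more for an arbitrary subgroup of the fundamental group than
for the whole group (Proposition~\ref{prop:model}), and in this form it gives
both sides of the theorem at once. We never pass to~$G$-equivariant functions, so
no reciprocity is needed. Nor do we use a spanning tree, a push-forward or the
action on a fibre.

\medskip

A last word on what is borrowed. All our ingredients are classical: homotopy
classes of paths as a model for the universal cover~\cite[Section~1.3]{Hatcher},
equivariant functions as sections of a flat bundle, and the function model of an
induced representation~\cite{Mackey}. Our contribution is the shortcut just
described, which we have not seen used for this theorem.

\medskip

Section~\ref{sec:background} fixes the definitions and proves the standard facts
about them that we need, all of which are also needed in~\cite{CK}. Nothing in it
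is new. Section~\ref{sec:main} introduces the operator~$\B$ and proves the
theorem.

\section{Background on paths and representations}
\label{sec:background}

This section covers graphs and their coverings, then connections, and finally
induced representations. The conventions are those of~\cite{CK}, which draw
on~\cite{SerreTrees,Kenyon,Serre}. Vector spaces are complex, of any dimension.

\subsection{Graphs and paths}
\label{sub:paths}

A \emph{graph}~$\Gamma$ has a set~$\V$ of vertices, a set~$\D$ of edges, source
and target maps~$s,t\colon\D\to\V$, and a fixed-point-free
involution~$e\mapsto\ol{e}$ of~$\D$ with~$s(\ol{e})=t(e)$. We write~$\D_v$ for
the set of edges with source~$v$. \emph{Weights} on~$\Gamma$ are complex
numbers~$(x_e)_{e\in\D}$, with no relation imposed between~$x_e$
and~$x_{\ol{e}}$.

A \emph{path} is a sequence~$\gamma=e_1\cdots e_n$ of edges
with~$t(e_i)=s(e_{i+1})$, or a single vertex if~$n=0$. Its endpoint
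is denoted by~$t(\gamma)$ and its reverse by~$\ol{\gamma}$. Two paths are
\emph{homotopic} if they differ by insertions and deletions of
\emph{backtracks}~$e\ol{e}$. All our graphs are \emph{connected} (any two
vertices are joined by a path) and \emph{locally finite} (each~$\D_v$ is finite).

Given a base vertex~$v_0$, let~$\Pa$ be the set of homotopy classes of paths
starting at~$v_0$, and let~$\Pa_v\subset\Pa$ consist of those ending at~$v$. Under
concatenation,~$\Pa_{v_0}$ is the \emph{fundamental group}~$\pi_1(\Gamma,v_0)$.
This group acts on each~$\Pa_v$ by concatenation on the left, while an edge~$e$
gives a map~$\gamma\mapsto\gamma e$ from~$\Pa_{s(e)}$ to~$\Pa_{t(e)}$. These two
operations commute.

\subsection{Covering maps}
\label{sub:covering}

A \emph{covering map}~$p\colon\tG\to\Gamma$ sends vertices to vertices and edges
to edges, commutes with source, target and inversion, and restricts to a
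bijection~$\widetilde{\D}_u\to\D_{p(u)}$ for every vertex~$u$ of~$\tG$. Here and
below, a tilde marks the objects attached to~$\tG$. The covering has
\emph{finite degree} if the preimage of each vertex is finite. We take base
vertices with~$p(\tilde{v}_0)=v_0$, and give~$\tG$ the lifted
weights~$\tilde{x}_{\tilde{e}}=x_{p(\tilde{e})}$.

\begin{lemma}
\label{lem:lift}
A covering map induces a bijection~$p\colon\widetilde{\Pa}\to\Pa$. In particular,
it embeds~$\pi_1(\tG,\tilde{v}_0)$ as a subgroup of~$\pi_1(\Gamma,v_0)$.
\end{lemma}

\begin{proof}
Lifting one edge at a time, we see that each path from~$v_0$ is the image of
exactly one path from~$\tilde{v}_0$. Backtracks project to backtracks. They also
lift to backtracks, since~$\ol{\tilde{e}}$ is the only edge
leaving~$t(\tilde{e})$ above the inverse of~$p(\tilde{e})$. So this bijection and
its inverse both respect homotopy. The last claim follows because~$p$ respects
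concatenation.
\end{proof}

\begin{remark}
\label{rem:directed}
The theorem of~\cite{CK} is stated for \emph{directed graphs}, where no
involution is given and coverings are bijective on both the outgoing and the
incoming edges at each vertex. Fundamental groups and connections are then
defined by adding a formal inverse to each edge. This turns a covering of
connected, locally finite directed graphs into a covering in the above sense.
If the added edges receive weight~$0$, the operator~\eqref{eq:operator} below is
unchanged. Directed graphs are therefore included in all that follows.
\end{remark}

\subsection{Connections}
\label{sub:connections}

A \emph{connection}~$\Phi$ on~$\Gamma$ consists of vector
spaces~$(Z_v)_{v\in\V}$ and isomorphisms~$\varphi_e\colon Z_{t(e)}\to Z_{s(e)}$
with~$\varphi_{\ol{e}}=\varphi_e^{-1}$. For a path~$\gamma=e_1\cdots e_n$, the
map~$\varphi_\gamma=\varphi_{e_1}\circ\dots\circ\varphi_{e_n}$ depends only on
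the homotopy class of~$\gamma$. The representation~$g\mapsto\varphi_g$
of~$\pi_1(\Gamma,v_0)$ on~$Z_{v_0}$ is the \emph{monodromy} of~$\Phi$.

\begin{lemma}
\label{lem:gauge}
If two connections~$\Phi$ and~$\Phi'$ have isomorphic monodromies, then there are
isomorphisms~$\psi_v\colon Z_v\to Z'_v$
with~$\psi_{s(e)}\varphi_e=\varphi'_e\psi_{t(e)}$ for every edge~$e$.
\end{lemma}

\begin{proof}
Let~$\psi\colon Z_{v_0}\to Z'_{v_0}$ be an isomorphism of the monodromies, and
set~$\psi_v=(\varphi'_\gamma)^{-1}\psi\,\varphi_\gamma$ for~$\gamma\in\Pa_v$. Any
other element of~$\Pa_v$ has the form~$g\gamma$ with~$g\in\pi_1(\Gamma,v_0)$, and
gives the same map because~$(\varphi'_g)^{-1}\psi\,\varphi_g=\psi$.
Computing~$\psi_{s(e)}$ with~$\gamma$ and~$\psi_{t(e)}$ with~$\gamma e$ gives the
required identity.
\end{proof}

\subsection{Induced representations}
\label{sub:induced}

Let~$H$ be a subgroup of a group~$G$, and let~$\rho\colon H\to\GL(W)$ be a
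representation. The \emph{induced representation}~$\rho^\#=\Ind_H^G\rho$ is the
action of~$G$ by right translation on equivariant functions:
\begin{equation}
\label{eq:induced}
Z=\{f\colon G\to W\mid f(hk)=\rho_hf(k)\text{ for }h\in H,\ k\in G\}\,,
\qquad(\rho^\#_gf)(k)=f(kg)\,.
\end{equation}
Identify~$W$ with the space of~$f\in Z$ vanishing outside~$H$,
through~$f\mapsto f(1)$. For~$h\in H$, the operator~$\rho^\#_h$ preserves this
space and acts on it as~$\rho_h$, since~$(\rho^\#_hf)(1)=f(h)=\rho_hf(1)$. In
particular,~$\Ind_H^H\rho=\rho$.

\begin{remark}
\label{rem:Serre}
When~$H$ has finite index, \cite{CK} follows~\cite[Section~3.3]{Serre} and
specifies~$\rho^\#$ up to isomorphism by two properties: $H$ acts on the
subspace~$W$ through~$\rho$, and~$Z=\bigoplus_r\rho^\#_r(W)$ with~$r$ running
over representatives of~$G/H$. Formula~\eqref{eq:induced} is the standard proof
that such a representation exists. We have just checked the first property. The
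second holds because~$\rho^\#_r(W)$ consists of the~$f\in Z$ vanishing
outside~$Hr^{-1}$, and these finitely many cosets partition~$G$. (In infinite
index,~\eqref{eq:induced} is often called the \emph{coinduced} representation.)
\end{remark}

\section{Twisted operators on paths and coverings}
\label{sec:main}

In Section~\ref{sub:operator}, we define the twisted operators and realise them
on functions of paths. The theorem is then stated and proved in
Section~\ref{sub:main}.

\subsection{A model for twisted adjacency operators}
\label{sub:operator}

Let~$\Gamma$ be a weighted graph, and set~$G=\pi_1(\Gamma,v_0)$.

\begin{definition}
\label{def:operator}
Let~$\sigma$ be a representation of~$G$, and let~$\Phi$ be a connection whose
monodromy is isomorphic to~$\sigma$. The \emph{twisted adjacency
operator}~$\A_\Gamma^\sigma$ acts on~$\prod_{v\in\V}Z_v$ by
\begin{equation}
\label{eq:operator}
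(\A_\Gamma^\sigma f)_v=\sum_{e\in\D_v}x_e\,\varphi_e\big(f_{t(e)}\big)\,.
\end{equation}
\end{definition}

Two operators are \emph{conjugate} if a linear isomorphism intertwines them.
By Lemma~\ref{lem:gauge}, a change of~$\Phi$ conjugates~\eqref{eq:operator}
by~$\prod_v\psi_v$, so any connection with the right monodromy may be used. The
next proposition supplies one; taking~$H=G$, it does so for every~$\sigma$.

Given a subgroup~$H<G$ and a representation~$\rho\colon H\to\GL(W)$, set
\begin{equation}
\label{eq:model}
\begin{gathered}
\F=\{f\colon\Pa\to W\mid f(h\gamma)=\rho_hf(\gamma)
\text{ for }h\in H,\ \gamma\in\Pa\}\,,\\
(\B f)(\gamma)=\sum_{e\in\D_{t(\gamma)}}x_e\,f(\gamma e)\,.
\end{gathered}
\end{equation}
Since left and right concatenation commute,~$\B$ maps~$\F$ to itself.

\begin{prop}
\label{prop:model}
The operator~$\B$ is the adjacency operator of~$\Gamma$ twisted
by~$\Ind_H^G\rho$.
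\end{prop}

\begin{proof}
Sort the paths by their endpoint: writing~$f_v$ for the restriction of~$f$
to~$\Pa_v$, we have~$\F=\prod_vZ_v$, where~$Z_v$ is the space of
$H$-equivariant functions~$\Pa_v\to W$. Define
$\varphi_e\colon Z_{t(e)}\to Z_{s(e)}$ by
\[
(\varphi_ef)(\gamma)=f(\gamma e)\,.
\]
This is a connection because~$\gamma e\ol{e}=\gamma$, and
formula~\eqref{eq:operator} for this connection is the definition of~$\B$. Its
monodromy acts on the equivariant functions on~$\Pa_{v_0}=G$
by~$(\varphi_gf)(\gamma)=f(\gamma g)$, which is the
definition~\eqref{eq:induced} of~$\Ind_H^G\rho$.
\end{proof}

\begin{example}
\label{ex:cycle}
Let~$\Gamma$ be a directed cycle of length~$n$ with unit weights, so
that~$\Pa=\ZZ$ and~$G=n\ZZ$. Take~$H=m\ZZ$ for a positive multiple~$m$ of~$n$,
and let~$\rho$ send~$m$ to~$\lambda\in\CC^*$. Then~$\B$ is the shift on sequences
with~$f(k+m)=\lambda f(k)$, whatever the value of~$n$. For~$n=m$, it appears as
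an operator on the~$m$-cycle twisted by~$\rho$. For~$n=1$, it appears as an
operator on a single loop twisted by~$\Ind_{m\ZZ}^{\ZZ}\rho$. The general case
works in the same way.
\end{example}

\subsection{The covering theorem}
\label{sub:main}

Let~$p\colon\tG\to\Gamma$ be a covering map, with base vertices and weights as in
Section~\ref{sub:covering}. By Lemma~\ref{lem:lift}, we may
regard~$H=\pi_1(\tG,\tilde{v}_0)$ as a subgroup of~$G=\pi_1(\Gamma,v_0)$.

\begin{theorem}
\label{thm:main}
Let~$p\colon\tG\to\Gamma$ be a covering map of connected, locally finite weighted
graphs, directed or not. For every representation~$\rho$ of~$H$, the
operator~$\A_{\tG}^\rho$ is conjugate to~$\A_\Gamma^{\rho^\#}$,
where~$\rho^\#=\Ind_H^G\rho$.
\end{theorem}

\begin{remark}
\label{rem:CK}
Suppose that~$p$ has finite degree. Then~$H$ has finite index, because
$g'g^{-1}\in H$ whenever the lifts of~$g$ and~$g'$ from~$\tilde{v}_0$ end at the
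same vertex. By Remarks~\ref{rem:directed} and~\ref{rem:Serre}, this case of the
theorem, with~$\rho$ of finite dimension, is exactly~\cite[Theorem~3.6]{CK}.
\end{remark}

We first recall the consequence on which the divisibility results of~\cite{CK}
are based. An operator without superscript is twisted by the trivial
representation~$1$.

\begin{corollary}[{\cite[Corollary~3.8]{CK}}]
If~$p$ has finite degree, then~$\A_{\tG}$ is conjugate
to~$\A_\Gamma\oplus\A_\Gamma^{\rho'}$ for some representation~$\rho'$ of~$G$.
\end{corollary}

\begin{proof}
The representation~$1^\#$ acts on functions on the finite set~$H\backslash G$. It
splits as~$1\oplus\rho'$, where the summands consist of the constant functions
and of those with sum zero. Apply the theorem, and represent~$1\oplus\rho'$ by a
direct sum of connections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the construction~\eqref{eq:model} to both graphs, with the same group~$H$
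and the same representation~$\rho$. This gives~$(\F,\B)$ on~$\Gamma$
and~$(\widetilde{\F},\widetilde{\B})$ on~$\tG$.

The bijection~$p\colon\widetilde{\Pa}\to\Pa$ of Lemma~\ref{lem:lift} respects
concatenation, so it commutes with the action of~$H$. By the definition of a
covering, it matches the one-edge prolongations of~$\gamma$ with those
of~$p(\gamma)$, and the weights agree. Hence~$f\mapsto f\circ p$
identifies~$(\F,\B)$ with~$(\widetilde{\F},\widetilde{\B})$.

By Proposition~\ref{prop:model}, the operator~$\B$ is the adjacency operator
of~$\Gamma$ twisted by~$\Ind_H^G\rho=\rho^\#$, and~$\widetilde{\B}$ is that
of~$\tG$ twisted by~$\Ind_H^H\rho=\rho$.
\end{proof}

\begin{remark}
\label{rem:local}
The conjugating map does not depend on the weights. It is also local: the
set~$\Pa_v$ corresponds to the disjoint union of the~$\widetilde{\Pa}_u$
with~$p(u)=v$, so~$Z_v$ is identified with~$\prod_{p(u)=v}\widetilde{Z}_u$. Thus
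the push-forward bundle of~\cite{CK} reappears as a consequence of the proof. As
the maps of Lemma~\ref{lem:gauge} act vertex by vertex, it also follows that in
finite degree the conjugacy preserves finite supports. The theorem then holds as
well with~$\bigoplus_vZ_v$ in place of~$\prod_vZ_v$ in
Definition~\ref{def:operator}.
\end{remark}

\end{document}
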